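\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathbf{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathcal{YD}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\usepackage[hidelinks]{hyperref}

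\begin{document}
\raggedbottom

\title[Hopf algebras of dimension $24$]{The classification of non-semisimple Hopf algebras of dimension $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-semisimple Hopf algebras of dimension $24$ over an algebraically closed field of characteristic zero.
Using projective comodules and bosonization, we show that, with exactly two exceptions, such a Hopf algebra or its dual has the Chevalley property.
We list the $45$ isomorphism classes and their duals.
This settles the smallest dimension in which the classification of Hopf algebras was open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Kaplansky's problem of listing the Hopf algebras of a given dimension has been solved for several infinite series of dimensions, most recently for the product of two distinct primes~\cite{ZLY26}.
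It has also been solved in every dimension up to $23$; the cases that we need are dimension $8$~\cite{Ste99} and dimension $12$~\cite{Fuk97,Nat02}.
In the account of Beattie and Garc\'ia~\cite{BG13}, the first unclassified dimension is $24$ and the second is $32$.

We work over an algebraically closed field $\kk$ of characteristic zero.
For a finite-dimensional Hopf algebra $H$, we write $\G(H)$ for its group of group-like elements and $H_0$ for its coradical.
We say that $H$ has the {\it Chevalley property} if $H_0$ is a Hopf subalgebra.

Several parts of the problem in dimension $24$ are already understood.
Semisimple Hopf algebras of this dimension are weakly group-theoretical~\cite{ENO11}, so over $\mathbb C$ they are Kac algebras~\cite{GHR13}, and these were classified by Izumi and Kosaki~\cite{IK02}.
The pointed ones fall within the lifting method of Andruskiewitsch and Schneider~\cite{AS98} and the work of Gra\~na~\cite{Gra00}.
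The difficulty lies with the Hopf algebras $H$ such that neither $H$ nor $H^*$ has the Chevalley property.
Beattie and Garc\'ia reduced the possibilities for $(|\G(H)|,|\G(H^*)|)$, up to duality, to $(2,2)$, $(2,4)$, and $(6,4)$~\cite[Theorem~B]{BG13}.
Ng and Wang~\cite{NW26} have recently constructed such a Hopf algebra in dimension $8p$ for every odd prime $p$, and have studied the Hopf algebras of dimension $8p$ that contain a Hopf subalgebra of dimension $p$.

Our aim is to finish the non-semisimple case.
The approach is suggested by the work of Shibata, Shimizu, and Wakao on Hopf superalgebras~\cite{SSW26}.
They recover a Hopf superalgebra from its Radford--Majid bosonization~\cite{Rad85,Maj94} as the coinvariants of a split projection onto $\kk C_2$.
The isomorphism classes then become orbits of {\it super-data}, which are pairs formed by a group-like element and a character.
We use this passage in the opposite direction, to classify ordinary Hopf algebras.
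If $H$ has the Chevalley property, it is described by one or two pairs of this kind, whose entries are no longer required to have order $2$.
In the cases $(2,2)$ and $(2,4)$, we produce a split projection onto a Hopf algebra of dimension $8$ and show that its coinvariants are a direct sum of one-dimensional Yetter--Drinfeld modules.
This excludes both cases.

We prove the following theorem.

\begin{maintheorem}
Up to isomorphism, the non-semisimple Hopf algebras of dimension $24$ are as follows.
\begin{enumerate}
\item Exactly $32$ have the Chevalley property, and $28$ of these are pointed. They belong to the families $\RR$ and $\QQ$ of Section~\ref{sec:families}.
\item Exactly $11$ lack the Chevalley property but have a dual with that property.
\item For exactly two, both the Hopf algebra and its dual lack the Chevalley property. They are the Hopf algebra $\NN$ of Theorem~\ref{thm:N} and its dual.
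\end{enumerate}
\end{maintheorem}

The existence of the algebras in part~(3) is due to Ng and Wang: by uniqueness, their example of dimension $24$ is $\NN$ or $\NN^*$.
Subsections~\ref{subsec:N} and~\ref{subsec:three} overlap with~\cite{BG13,NW26}, and we include direct proofs of what we need.
The principal new step is Theorem~\ref{thm:two-groups}, which shows that there are no further exceptions.

\begin{maincorollary}
There are exactly $45$ isomorphism classes of non-semisimple Hopf algebras of dimension $24$. They are listed in Appendix~\ref{sec:appendix}.
\end{maincorollary}

Together with the results quoted above, this completes the classification of Hopf algebras of dimension less than $32$.
Table~\ref{tab:counts} sorts the $45$ classes by the coradicals of $H$ and $H^*$.

\begin{table}[H]
\centering
\caption{Numbers of non-semisimple Hopf algebras of dimension $24$}
\label{tab:counts}
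\begin{tabular}{@{}l rrr r@{}}
\toprule
 & \multicolumn{3}{c}{$H^*$} & \\
\cmidrule(lr){2-4}
$H$ & Pointed & Other Chevalley & Not Chevalley & Total\\
\midrule
Pointed & 16 & 2 & 10 & 28\\
Other Chevalley & 2 & 1 & 1 & 4\\
Not Chevalley & 10 & 1 & 2 & 13\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects what we use about projective comodules, bosonization, small dimensions, and bi-Galois objects.
Section~\ref{sec:families} constructs the families $\RR$ and $\QQ$ and the Hopf algebra $\NN$, and decides when two of them are isomorphic.
Section~\ref{sec:class} shows that every non-semisimple Hopf algebra of dimension $24$ is one of these or is dual to one of them.
Section~\ref{sec:dual} examines the duals and concludes the proof of the main theorem.
The tables are in Appendix~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

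Comodules are finite-dimensional right comodules.
The Nichols--Zoeller theorem and the other standard facts in~\cite{Mon93} are used without comment.
In particular, a finite-dimensional Hopf algebra is semisimple if and only if it is cosemisimple, if and only if $S^2=\id$.
Note that $H^*$ has the Chevalley property exactly when the Jacobson radical $\rad H$ is a Hopf ideal.

\subsection{Projective comodules}\label{subsec:proj}
Let $H$ be a finite-dimensional non-semisimple Hopf algebra, and put $G=\G(H)$.
We identify $h\in G$ with the corresponding one-dimensional comodule, so that $1$ is the trivial comodule.
We call these comodules {\it invertible}, and abbreviate $h\otimes V$ and $V\otimes h$ to $hV$ and $Vh$.
Let $H_\pt$ be the largest pointed Hopf subalgebra of $H$.
Its comodules are the $H$-comodules whose composition factors are all invertible.

For a simple comodule $V$, let $P(V)$ be its projective cover, and put $d(V)=\dim V$ and $p(V)=\dim P(V)$.
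Projective and injective comodules coincide, and they are stable under duality and under tensoring with any comodule.
The socle of $P(V)$ is simple of dimension $d(V)$; see~\cite[Section~2]{EO04}.
Decomposing the regular comodule gives
\begin{equation}\label{eq:count}
\dim H=|G|\,p(1)+\sum_{d(V)>1}d(V)\,p(V),\qquad p(1)\geq2.
\end{equation}
We call $d(V)p(V)$ the {\it contribution} of $V$.
The use of this formula and of part~(4) below in classification problems goes back to Etingof and Gelaki~\cite{EG04} and to Ng~\cite{Ng05}.

\begin{lemma}\label{lem:proj}
Let $V$ be a simple comodule.
\begin{enumerate}
\item If $V$ is not projective, then $p(V)\geq2d(V)$.
\item For $h\in G$, we have $[P(h):V]=[P(V):\soc P(h)]$. If this number is nonzero and $d(V)>1$, then $V$ is not projective and $p(V)\geq 2d(V)+1$.
\item If all composition factors of $P(1)$ are invertible, then $H_\pt$ is non-semisimple of dimension $|G|\,p(1)$.
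\item If the order of $S^2$ is a power of $2$ and $V\cong V^{**}$, then $p(V)$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The top and the socle of $P(V)$ are two different terms of a composition series.

(2) Both numbers equal $\dim\Hom(P(V),P(h))$.
A projective composition factor is a direct summand, so $V$ is not projective.
Then $P(V)$ has an invertible composition factor besides its top and socle.

(3) Every $P(h)=hP(1)$ is an $H_\pt$-comodule, so $H_\pt\cong\bigoplus_{h\in G}P(h)$.

(4) Let $P=P(V)$.
We regard $P^{**}$ as the space $P$ with its coaction composed with $S^2$, and choose an isomorphism $\phi:P\to P^{**}$.
If $N=\ord(S^2)$, then $\phi^N$ is an automorphism of the indecomposable comodule $P$, so it has a single eigenvalue.
After rescaling, all eigenvalues of $\phi$ are $N$th roots of unity.
Moreover $\Tr\phi=0$, since otherwise $1$ would be a direct summand of the projective comodule $P\otimes P^*$.
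A vanishing sum of roots of unity of $2$-power order has an even number of terms.
\end{proof}

\subsection{Bosonization and sign data}\label{subsec:data}
For a Hopf algebra $R$ in the Yetter--Drinfeld category $\YD{L}$, we denote its bosonization by $R\#L$.
If a Hopf algebra $H$ has a Hopf algebra retraction onto a Hopf subalgebra $L$, then $H\cong R\#L$, where $R$ is the algebra of coinvariants~\cite{Rad85,Maj94}.
If $H$ has the Chevalley property, this applies to the graded Hopf algebra of the coradical filtration.
Thus $\gr H=R\#H_0$, where $R$ is graded and connected and contains the Nichols algebra of $R(1)$; see~\cite{AS98}.

A pair $(g,\chi)\in\G(L)\times\G(L^*)$ defines a one-dimensional object of $\YD{L}$, with coaction $g$ and action $\chi$, if and only if
\begin{equation}\label{eq:YD}
\chi(h_{(1)})\,g\,h_{(2)}=h_{(1)}\,g\,\chi(h_{(2)})\qquad(h\in L).
\end{equation}

\begin{definition}
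A {\it sign datum} for $L$ is a pair $(g,\chi)$ that satisfies~\eqref{eq:YD} and $\chi(g)=-1$.
Two sign data are {\it equivalent} if a Hopf automorphism of $L$ carries one to the other.
\end{definition}

The super-data of~\cite{SSW26} are the sign data with $g^2=1$, $\chi^2=\varepsilon$, and $g$ non-central.
Reversing the two entries identifies the sign data for $L$ with those for $L^*$.
For a group algebra, condition~\eqref{eq:YD} says that $g$ is central.

\subsection{Dimensions \texorpdfstring{$8$ and $12$}{8 and 12}}\label{subsec:small}
Hopf algebras of dimension $1$, $2$, $3$, or $6$ are semisimple, and the Sweedler algebra is the only non-semisimple one of dimension $4$.
A Hopf algebra of dimension $8$ is semisimple, or pointed, or has a pointed dual~\cite{Ste99}.

By~\cite{Fuk97}, a semisimple Hopf algebra of dimension $12$ is a group algebra, a dual group algebra, or one of two self-dual Hopf algebras $A_+$ and $A_-$.
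To describe these, fix a transposition $a\in\mathfrak S_3$ and let $\xi\in\kk^{\mathfrak S_3}$ be the sign function.
Then $A_\pm=\kk^{\mathfrak S_3}\oplus\kk^{\mathfrak S_3}t$, where $t$ is group-like and acts on $\kk^{\mathfrak S_3}$ as conjugation by $a$.
We have $t^2=1$ in $A_+$ and $t^2=\xi$ in $A_-$.

There are four non-semisimple pointed Hopf algebras of dimension $12$, and each has group $C_6$; see~\cite{Nat02} and~\cite[Section~2]{BG13}.
The only one whose dual is not pointed is
\begin{equation}\label{eq:T}
\begin{gathered}
T=\kk\langle g,x\mid g^6=1,\ gx=-xg,\ x^2=1-g^2\rangle,\\
\Delta(g)=g\otimes g,\qquad \Delta(x)=x\otimes1+g\otimes x.
\end{gathered}
\end{equation}
Splitting by the eigenvalues of the central element $g^2$ shows that the algebra $T$ is the product of the Sweedler algebra and two copies of $M_2(\kk)$.
Hence $\dim(T/\rad T)=10$.
The central group-like elements of $T$ form the group $\langle g^2\rangle\cong C_3$.
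A Hopf automorphism of $T$ fixes $g$, because $g$ is determined by the non-trivial skew-primitive elements.
It sends $x$ to $\alpha x+\beta(1-g)$, and the relations force $\beta=0$ and $\alpha=\pm1$.
So it is either the identity or conjugation by $g$.

\subsection{Bi-Galois coobjects}\label{subsec:galois}
Let $A$ be a finite-dimensional Hopf algebra.
A {\it bi-Galois coobject} is an $A$-bimodule coalgebra $M$ such that $M^*$ is an $A^*$-bi-Galois object.
We need three standard facts.
\begin{enumerate}
\item[(G1)] The isomorphism classes of bi-Galois coobjects form a group under $\otimes_A$ with identity $A$. The inverse of $M$ has underlying coalgebra $M^{\mathrm{cop}}$~\cite{Sch96}.
\item[(G2)] A bimodule coalgebra $M$ is bi-Galois if and only if some $t\in M$ is a basis over $A$ on both sides and $\Delta(t)=J(t\otimes t)$ with $J\in A\otimes A$ invertible. In that case every basis $t$ of the left module $M$ has these properties; see~\cite[Section~4]{AEGN02}.
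\item[(G3)] An $A$-module algebra of dimension $\dim A$ is Galois if and only if it has no nonzero proper $A$-stable left ideal. This follows from~\cite[Theorem~8.3.3]{Mon93} and Burnside's theorem.
\end{enumerate}
The automorphisms of the bimodule coalgebra $A$ are the multiplications by central group-like elements.
By~(G1), the same is true of every bi-Galois coobject.

\section{Two families and an exceptional Hopf algebra}\label{sec:families}

\subsection{The family \texorpdfstring{$\RR$}{R}}\label{subsec:R}
Let $L$ be a semisimple Hopf algebra with a sign datum $(g,\chi)$.
Take $\lambda\in\{0,1\}$, where $\lambda=1$ is allowed only if $\chi^2=\varepsilon$ and $g^2\neq1$.
Let $\RR(L,g,\chi;\lambda)$ be generated by the Hopf algebra $L$ and an element $x$, with
\begin{equation}\label{eq:R}
hx=\chi(h_{(1)})xh_{(2)}\quad(h\in L),\qquad x^2=\lambda(1-g^2),\qquad \Delta(x)=x\otimes1+g\otimes x.
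\end{equation}
For a group algebra $L$, these are among the Hopf algebras of rank one of Krop and Radford~\cite{KR06}.

\begin{proposition}\label{prp:R}
The Hopf algebras $H$ with the Chevalley property and $\dim H=2\dim H_0<\infty$ are exactly the $\RR(L,g,\chi;\lambda)$.
The isomorphism class of $L$, the equivalence class of $(g,\chi)$, and $\lambda$ form a complete set of invariants.
\end{proposition}
\begin{proof}
Without the second relation, \eqref{eq:R} defines the bosonization $\kk[x]\#L$, in which $\Delta(x^2)=x^2\otimes1+g^2\otimes x^2$.
The element $x^2$ is normal.
If $\chi^2=\varepsilon$, then $x^2$ is central, and so is $g^2$, by~\eqref{eq:YD} for the pair $(g^2,\varepsilon)$.
Hence $x^2-\lambda(1-g^2)$ generates a Hopf ideal with quotient $L\oplus xL$, and this quotient has coradical $L$.

Conversely, let $H$ be as stated and put $L=H_0$.
Then $\gr H=R\#L$ with $\dim R=2$, so $\Delta(H)\subset L\otimes H+H\otimes L$.
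By~\cite{AMS07}, there is an $L$-bilinear coalgebra retraction $\pi:H\to L$.
It makes $H$ a Hopf bimodule over $L$.
The right coinvariants form a Yetter--Drinfeld module $\kk1\oplus\kk x$ with $\varepsilon(x)=0$, and $H=L\oplus xL$.
Let $(g,\chi)$ be the pair defining $\kk x$.
This gives the first formula in~\eqref{eq:R}.
The third follows because $(\id-\pi)^{\otimes2}$ annihilates $\Delta(x)$.
The square of the class of $x$ vanishes in $\gr H$, so $\chi(g)=-1$.

Now $\Delta(x^2)=x^2\otimes1+g^2\otimes x^2$.
The image of $x^2$ in $H/L$ is right coinvariant and has left coaction $g^2\neq g$, so it is zero.
As $L$ is cosemisimple, $x^2=\lambda(1-g^2)$ for a scalar $\lambda$.
Suppose that $x^2\neq0$ and $\chi^2\neq\varepsilon$, and let $\Lambda\in L$ be the integral with $\varepsilon(\Lambda)=1$.
The adjoint action of $\Lambda$ annihilates $x^2$, so $\Lambda_{(1)}g^2S(\Lambda_{(2)})=1$.
Since $S^2=\id$ on $L$, the elements $g^2$ and $1$ have the same trace in the regular representation of $L$.
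This is impossible, as $g^2\neq1$.
Rescaling $x$ now gives $H\cong\RR(L,g,\chi;\lambda)$ with an allowed $\lambda$.

Finally, $\gr H$ determines $L$ and $(g,\chi)$.
The conditions $\Delta(x)=x\otimes1+g\otimes x$ and $gx=-xg$ determine $x$ up to a scalar, so $\lambda$ is also an invariant.
\end{proof}

\begin{lemma}\label{lem:R-count}
The family $\RR$ contains exactly $18$ isomorphism classes of dimension $24$, namely those in Table~\ref{tab:R}.
Of these, $14$ are pointed and $4$ have $\lambda=1$.
\end{lemma}
\begin{proof}
We determine the sign data, up to equivalence, for each semisimple $L$ of dimension $12$.

For the group algebra of an abelian group, the $2$-parts and the $3$-parts of $(g,\chi)$ can be treated separately.
The $3$-parts must pair trivially.
This leaves three orbits: both are trivial, only that of $g$ is non-trivial, or only that of $\chi$ is non-trivial.
The $2$-parts must pair to $-1$.
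For $C_4$ there are two orbits, with orders $(4,2)$ and $(2,4)$, and for $C_2^2$ there is one.
Thus $\kk C_{12}$ has six classes and $\kk[C_2\times C_6]$ has three.

For $D_{12}=C_2\times\mathfrak S_3$ and for $C_3\rtimes C_4$, the element $g$ is the central involution, and two characters satisfy $\chi(g)=-1$.
In the first group they are exchanged by the automorphism that multiplies the odd permutations by $g$.
In the second they are exchanged by inverting $C_4$.
So each of these two group algebras has one class, and the same holds for their duals.
The group $\mathfrak A_4$ has trivial center, so neither its group algebra nor the dual has a sign datum.

Let $L=A_\pm$.
Then $\G(L)=\{1,\xi,t,\xi t\}$, and a character $\chi$ restricts on $\kk^{\mathfrak S_3}$ to evaluation at some $s\in\{1,a\}$.
Condition~\eqref{eq:YD} says that $g\in\{1,\xi\}$ if $s=1$, and $g\in\{t,\xi t\}$ if $s=a$.
In the first case $\chi(g)=1$.
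In the second case $\chi(g)^2=\chi(t^2)$, which is $-1$ for $A_-$.
So $A_-$ has no sign datum.
The Hopf algebra $A_+$ has two, and they are exchanged by the automorphism $t\mapsto\xi t$, as in~\cite[Section~4.1]{SSW26}.

There are $14$ classes in all.
The value $\lambda=1$ is allowed for two classes over $\kk C_{12}$, one over $\kk[C_2\times C_6]$, and the one over $\kk^{C_3\rtimes C_4}$.
\end{proof}

\subsection{The family \texorpdfstring{$\QQ$}{Q}}\label{subsec:Q}
Write $C_6=\langle\sigma\rangle\times\langle c\rangle$ with $\ord\sigma=2$ and $\ord c=3$.
Let $\eta$ and $\psi$ be characters of orders $2$ and $3$.
There are five sign data for $\kk C_6$, which we label as follows:
\[
[1]=(\sigma,\eta),\qquad [c^{\pm1}]=(\sigma c^{\pm1},\eta),\qquad[\psi^{\pm1}]=(\sigma,\eta\psi^{\pm1}).
\]
Take sign data $[u_1]=(g_1,\chi_1)$ and $[u_2]=(g_2,\chi_2)$ with $\chi_1(g_2)\chi_2(g_1)=1$.
This condition only forbids combining $[c^{\pm1}]$ with $[\psi^{\pm1}]$.
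Let $\QQ(u_1,u_2;\mu_1,\mu_2,\lambda)$ be generated by $\kk C_6$ and $x_1,x_2$, with
\[
\begin{gathered}
hx_i=\chi_i(h)x_ih\quad(h\in C_6),\qquad\Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\\
x_i^2=\mu_i(1-g_i^2),\qquad x_1x_2-\chi_2(g_1)x_2x_1=\lambda(1-g_1g_2).
\end{gathered}
\]
Here $\mu_i=0$ unless $\chi_i^2=\varepsilon$ and $g_i^2\neq1$, and $\lambda=0$ unless $\chi_1\chi_2=\varepsilon$ and $g_1g_2\neq1$.
By~\cite[Section~5]{AS98}, these are pointed Hopf algebras of dimension $24$, and they exhaust the $H$ with $\gr H\cong\QQ(u_1,u_2;0,0,0)$.

\begin{lemma}\label{lem:Q-count}
The family $\QQ$ consists of the $14$ isomorphism classes in Table~\ref{tab:Q}.
Seven of them have a nonzero parameter.
\end{lemma}
\begin{proof}
The span of $x_1,x_2$ is spanned by those $x$ with $\Delta(x)=x\otimes1+h\otimes x$, $h\in C_6$, that anticommute with $\sigma$.
Hence an isomorphism is given by an automorphism of $C_6$ and a compatible isomorphism of these Yetter--Drinfeld modules.
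Up to inversion of $C_6$, the unordered pair $\{u_1,u_2\}$ is one of
\[
\{1,1\},\quad\{1,\psi\},\quad\{\psi,\psi\},\quad\{\psi,\psi^{-1}\},\quad\{1,c\},\quad\{c,c\},\quad\{c,c^{-1}\}.
\]
All parameters vanish for the first four pairs.
For $\{1,c\}$, the free parameters are $\mu_2$ and $\lambda$, and rescaling the $x_i$ leaves four orbits.
For $\{c,c\}$, the parameters describe a quadratic form on a plane, which is classified by its rank; this gives three orbits.
For $\{c,c^{-1}\}$, the free parameters are $\mu_1$ and $\mu_2$.
They can be rescaled separately and interchanged, so there are three orbits.
\end{proof}

\subsection{The Hopf algebra \texorpdfstring{$\NN$}{N}}\label{subsec:N}
Let $T$ be as in~\eqref{eq:T}.

\begin{lemma}\label{lem:M}
Up to isomorphism, $T$ has exactly one bi-Galois coobject $M$ with $M^*\cong M_2(\kk)^3$ as algebras.
It satisfies $zm=mz^{-1}$ for all $z\in\langle g^2\rangle$ and $m\in M$.
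\end{lemma}
\begin{proof}
A left or right $T$-module algebra structure consists of an algebra automorphism $\gamma$ and a linear map $X$ such that
\[
X(ff')=X(f)f'+\gamma(f)X(f'),\qquad\gamma^6=\id,\qquad\gamma X=-X\gamma,\qquad X^2=\id-\gamma^2.
\]
If $X(f)=yf-\gamma(f)y$ for an element $y$ with $\gamma(y)=-y$, then the first and third conditions hold, and
\begin{equation}\label{eq:X2}
X^2(f)=y^2f-\gamma^2(f)y^2.
\end{equation}

For existence, fix a primitive cube root of unity $\omega$.
Let $\MM\cong M_2(\kk)^3$ be generated by $y,y'$ and a central element $w$, with $y^2=y'^2=w^3=1$ and $yy'=-y'y$.
Define
\[
\begin{aligned}
\gamma&:(y,y',w)\mapsto(-y,y',\omega w),& X(f)&=yf-\gamma(f)y,\\
\gamma'&:(y,y',w)\mapsto(y,-y',\omega^{-1}w),& X'(f)&=y'f-\gamma'(f)y'.
\end{aligned}
\]
By~\eqref{eq:X2}, both pairs are module algebra structures.
Clearly $\gamma$ commutes with $\gamma'$ and $X'$, and $\gamma'$ commutes with $X$.
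Since $\gamma\gamma'$ is conjugation by $yy'$, we also have
\[
(XX'-X'X)(f)=2yy'f-2\gamma\gamma'(f)yy'=0.
\]
Thus $M=\MM^*$ is a bimodule coalgebra.
The identity $(\gamma\gamma')^2=\id$ gives $g^2mg^2=m$.
A left ideal stable under $\gamma$ and $X$ is two-sided, because $\gamma(f)y=yf-X(f)$ and $fy'=y'\gamma^3(f)$.
It is then $0$ or $\MM$, as $\gamma$ permutes the simple factors cyclically.
The same holds for $(\gamma',X')$, so $M$ is bi-Galois by~(G3).

For uniqueness, let $M'$ be another such coobject, and let $(\gamma,X)$ be the structure on $M'^*$ induced by the left action.
As $M'^*$ is separable, $X(f)=yf-\gamma(f)y$ for some $y$.
A simple factor preserved by $\gamma$ would therefore be $T$-stable, contrary to~(G3).
So $\gamma$ permutes the three factors cyclically.
Testing on central idempotents shows that, for $i\in\{1,2\}$, no nonzero $v$ satisfies $vf=\gamma^i(f)v$ for all $f$.
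With $i=1$, the relation $\gamma X=-X\gamma$ gives $\gamma(y)=-y$.
With $i=2$, equation~\eqref{eq:X2} gives $y^2=1$.
On one simple factor, $\gamma^3$ is conjugation by an involution $y_0'$ of that factor.
Put $y'=y_0'+\gamma^2(y_0')+\gamma^4(y_0')$.
Then $y'^2=1$, $\gamma(y')=y'$, and $yy'=-y'y$.
There is also a central $w$ with $w^3=1$ and $\gamma(w)=\omega w$.
Hence $M'\cong M$ as left module coalgebras, and we identify them.

Take $t$ and $J$ as in~(G2).
The two right actions have the forms $ta=\theta(a)t$ and $t\cdot a=\theta'(a)t$ for algebra automorphisms $\theta,\theta'$ of $T$.
Both automorphisms satisfy $\Delta(\theta(a))J=J(\theta\otimes\theta)\Delta(a)$, so $\theta^{-1}\theta'$ is a Hopf automorphism.
By Subsection~\ref{subsec:small}, it is conjugation by $g^i$ for some $i$.
Then $m\mapsto mg^i$ is an isomorphism $M'\to M$ of bimodule coalgebras.
\end{proof}

\begin{theorem}\label{thm:N}
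Up to isomorphism, there is exactly one Hopf algebra $\NN=T\oplus M$ in which $T$ is a Hopf subalgebra, $M$ is a subcoalgebra with $M^*\cong M_2(\kk)^3$, and
\[
TM=MT=M,\qquad M^2=T.
\]
The coradicals of $\NN$ and $\NN^*$ have dimensions $18$ and $20$, respectively.
\end{theorem}
\begin{proof}
Let $M$ be as in Lemma~\ref{lem:M}.
By~(G1) and the uniqueness in that lemma, $M$ is its own inverse.
Choose an isomorphism $\nu:M\otimes_TM\to T$ of bimodule coalgebras.
Comparing the two resulting isomorphisms $M\otimes_TM\otimes_TM\to M$, we find $z\in\langle g^2\rangle$ such that
\[
\nu(m\otimes m')\,m''=z\,m\,\nu(m'\otimes m'').
\]
The possible choices of isomorphism are the $z'\nu$ with $z'\in\langle g^2\rangle$.
By Lemma~\ref{lem:M}, replacing $\nu$ by $z'\nu$ replaces $z$ by $z'^2z$.
So exactly one choice makes $T\oplus M$ an associative algebra.
This algebra is a bialgebra, since its multiplication is a coalgebra map.
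An element $t$ as in~(G2) is invertible in it.
The map $h\otimes h'\mapsto h_{(1)}\otimes h_{(2)}h'$ is bijective on $T\otimes\NN$.
It sends $ta\otimes h'$ to $J(t\otimes t)(a_{(1)}\otimes a_{(2)}h')$, so it is bijective on $M\otimes\NN$ as well.
Hence $\NN$ has an antipode.

Conversely, consider any Hopf algebra $T\oplus M$ as in the statement.
By the Nichols--Zoeller theorem, $M=Tt$ for some $t$.
Since $Mt=M^2=T$, the element $t$ is invertible, and (G2) shows that $M$ is bi-Galois.
The multiplication $M\otimes_TM\to T$ is surjective, hence an isomorphism.
Uniqueness now follows from Lemma~\ref{lem:M} and the preceding paragraph.

The coradical of $\NN$ is $\kk C_6\oplus M$.
As $\NN$ is a crossed product of $T$ with $C_2$, we have $\rad\NN=(\rad T)\NN$.
Thus $\dim(\NN/\rad\NN)=20$.
\end{proof}

\section{Classification of non-semisimple Hopf algebras of dimension \texorpdfstring{$24$}{24}}\label{sec:class}
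In this section, $H$ is a non-semisimple Hopf algebra of dimension $24$ and $G=\G(H)$.

\subsection{The Chevalley case}

\begin{theorem}\label{thm:chevalley}
If $H$ has the Chevalley property, then it belongs to $\RR$ or to $\QQ$.
\end{theorem}
\begin{proof}
Put $L=H_0$, and write $\gr H=R\#L$ and $V=R(1)\neq0$.
The dimension of the Nichols algebra $\mathcal B(V)$ divides $\dim R=24/\dim L$.
The top degree of $R$ is one-dimensional, so $\dim V\leq\dim R-2$ when $\dim R>2$.
We use two known results.
If $V$ is of diagonal type with braiding matrix $(q_{ij})$, then $\dim\mathcal B(V)$ is the product of the orders of certain roots of unity different from $1$; these are monomials in the $q_{ij}$ and include all $q_{ii}$~\cite{Kha99}.
If $L$ is the group algebra of an abelian group, then $R=\mathcal B(V)$~\cite{Ang13}.

If $\dim L\leq4$, then $L$ is the group algebra of an abelian $p$-group.
So $\dim H$ is a power of $p$, which is false.
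If $\dim L=8$, then $\dim V=1$ and $q_{11}$ has $2$-power order, so $\dim\mathcal B(V)$ does not divide $3$.

Suppose that $L$ is $\kk\mathfrak S_3$ or its dual; the two have the same Yetter--Drinfeld modules.
Then $\dim V\leq2$, so the support of $V$ lies in the subgroup of order $3$.
Hence $V$ is of diagonal type with $q_{ij}^3=1$, and $\dim\mathcal B(V)$ does not divide $4$.

If $L=\kk C_6$, then $\dim\mathcal B(V)=4$ is a product of numbers from $\{2,3,6\}$.
This forces $\dim V=2$ and $q_{11}=q_{22}=-1$.
The component of degree $2$ is then one-dimensional, so $q_{12}q_{21}=1$.
Thus $H$ belongs to $\QQ$.
The remaining case is $\dim L=12$, where Proposition~\ref{prp:R} applies.
\end{proof}

\subsection{Group-like elements of order \texorpdfstring{$3$}{3}}\label{subsec:three}

\begin{theorem}\label{thm:three}
If neither $H$ nor $H^*$ has the Chevalley property and $3$ divides $|G|$, then $H\cong\NN$.
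\end{theorem}
\begin{proof}
Let $c\in G$ have order $3$.
By~\eqref{eq:count}, the non-invertible simple comodules contribute at most $18$ in total.
Let $V$ be one of them.
If $cV\cong V$, then the coefficient coalgebra of $V$ is free over $\kk\langle c\rangle$, so $3$ divides $d(V)$.
By Lemma~\ref{lem:proj}(1), we then have $d(V)=3$ and $p(V)\in\{3,6\}$.
Otherwise $V$, $cV$, and $c^2V$ are distinct and have equal contributions, which forces $d(V)=p(V)=2$.

In all cases $p(V)\leq2d(V)$.
By Lemma~\ref{lem:proj}(2) and~(3), $A:=H_\pt$ is non-semisimple of dimension $|G|\,p(1)$.
This is a proper divisor of $24$ and a multiple of $3$, so it is $12$.
Hence $G\cong C_6$ and $p(1)=2$.
The remaining $12$ in~\eqref{eq:count} is a sum of terms $9$, $18$, and $12$.
So the non-invertible simple comodules form a single $\langle c\rangle$-orbit of three projective comodules of dimension $2$.
If $M$ is the sum of their coefficient coalgebras, then $H=A\oplus M$ and $AM=MA=M$.

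The involution $\sigma\in G$ commutes with $c$, so it fixes each member of this orbit.
Let $V,V'$ be two members.
The dual of $V'$ is again in the orbit, so $V\otimes V'$ maps onto some $h\in G$, and hence also onto $\sigma h$.
Since $V\otimes V'$ is projective of dimension $4$, it is $P(h)\oplus P(\sigma h)$.
Therefore $M^2$ is an ideal of $A$ containing $h$, that is, $M^2=A$.

As in the proof of Theorem~\ref{thm:N}, $H$ is a crossed product of $A$ with $C_2$, and $\rad H=(\rad A)H$.
If $A^*$ were pointed, this would be a Hopf ideal, contrary to the assumption on $H^*$.
Hence $A\cong T$, and Theorem~\ref{thm:N} gives $H\cong\NN$.
\end{proof}

\subsection{No group-like element of order \texorpdfstring{$3$}{3}}\label{subsec:two}
We first find a Hopf subalgebra of dimension $8$, and then use it to write $H$ as a bosonization.

\begin{lemma}\label{lem:eight}
Suppose that $\dim H_\pt\leq4$.
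Let $V$ be a simple comodule of dimension $2$ such that all composition factors of $V\otimes V$ are invertible.
Then $H$ has a Hopf subalgebra of dimension $8$.
\end{lemma}
\begin{proof}
Let $D$ be the coefficient coalgebra of $V$, and put
\[
B_+=\sum_{j\geq0}D^{2j},\qquad B_-=\sum_{j\geq0}D^{2j+1}.
\]
Then $B_+$ and $B=B_++B_-$ are subbialgebras of $H$, hence Hopf subalgebras, and $B_+\subset H_\pt$.
The composition factors of $V^{\otimes(2j+1)}$ have the form $hV$ with $h\in G$.
So the subcoalgebras $B_+$ and $B_-$ share no simple subcoalgebra, and $B=B_+\oplus B_-$.
This grading gives a Hopf algebra surjection $B\to\kk C_2$ with coinvariants $B_+$.
Hence $\dim B=2\dim B_+$.

Since $V$ is simple, $\dim\Hom(h,V\otimes V)\leq1$ for every $h\in G$.
The socle of $V\otimes V$ is thus multiplicity-free, so $V\otimes V$ embeds in the regular $B_+$-comodule.
It follows that $\dim B_+=4$.
\end{proof}

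\begin{proposition}\label{prp:eight}
Suppose that $H$ lacks the Chevalley property, and that $|G|$ and $\ord(S^2)$ are powers of $2$.
Then $H$ has a Hopf subalgebra of dimension $8$.
\end{proposition}
\begin{proof}
We have $H_\pt\neq H$, and a pointed Hopf algebra of dimension $3$, $6$, or $12$ has a group-like element of order $3$.
So $\dim H_\pt$ divides $8$, and we may assume that it is at most $4$.
It suffices to find a comodule as in Lemma~\ref{lem:eight}.

\medskip\noindent{\it Case 1: all composition factors of $P(1)$ are invertible.}
By Lemma~\ref{lem:proj}(3), we have $G=\{1,g\}$ and $p(1)=2$.
For a simple $V$, the comodule $P(V)$ is a summand of $P(1)\otimes V$, so $p(V)\in\{d(V),2d(V)\}$.
The non-invertible simple comodules contribute $20$ in total.
The possible contributions are $4$ and $8$ in dimension $2$, $9$ and $18$ in dimension $3$, and $16$ in dimension $4$.
Neither $20-9$ nor $20-18$ is divisible by $4$, so dimension $3$ does not occur.
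Reducing modulo $8$, we see that the number of projective simple comodules of dimension $2$ is odd.

The operations $V\mapsto gV$, $V\mapsto Vg$, and $V\mapsto V^*$ permute these comodules.
The first two commute and have square $1$, while the third normalizes the group they generate and has $2$-power order.
So the three generate a $2$-group, which has a fixed point $V$.
The comodule $V\otimes V$ is projective of dimension $4$ and maps onto both $1$ and $g$.
Hence it is $P(1)\oplus P(g)$, and Lemma~\ref{lem:eight} applies.

\medskip\noindent{\it Case 2: $P(1)$ has a non-invertible composition factor.}
Let $\mathcal V$ be the set of non-invertible simple comodules that occur in some $P(h)$ with $h\in G$.
It is stable under duality and under multiplication by $G$ on both sides.
For $V\in\mathcal V$, we have $p(1)\geq d(V)+2$, and $p(V)\geq2d(V)+1$ by Lemma~\ref{lem:proj}(2).
A member of dimension at least $3$ would give $\dim H\geq5+21$.
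Two members of dimension $2$ would give $|G|\,p(1)\geq6$, and so $\dim H\geq6+20$.
Therefore $\mathcal V=\{V\}$ with $d(V)=2$, and
\[
V\cong V^*\cong hV\cong Vh\qquad(h\in G).
\]
In particular, $\Hom(h,V\otimes V)$ and $\Hom(V\otimes V,h)$ are one-dimensional for all $h\in G$.

Put $b=[P(1):V]\geq1$.
By Lemma~\ref{lem:proj}(2), every $h\in G$ occurs $b$ times in $P(V)$.
Thus
\begin{equation}\label{eq:bounds}
p(1)\geq2+2b,\qquad p(V)\geq4+|G|\,b,
\end{equation}
and \eqref{eq:count} yields $|G|(1+2b)\leq8$.
The comodules in $G\cup\{V\}$ contribute at least $14$, so there is no non-projective simple comodule of dimension $3$ or more.
Hence the non-invertible composition factors of $P(V)$ have dimension $2$.
By Lemma~\ref{lem:proj}(4), $|G|\,b$ is even, so $(|G|,b)$ is $(2,1)$ or $(1,2)$.
Now \eqref{eq:bounds} shows that $p(V)\geq6$ and that $G\cup\{V\}$ contributes at least $18$.

There is thus at most one further simple comodule $W$, and it is projective of dimension $2$.
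Suppose that it exists.
Then $W\otimes V$ is projective of dimension $4$.
It has no invertible quotient, since $hV^*\cong V\not\cong W$.
It has no quotient $V$, since $p(V)>4$.
So $W\otimes V\cong W\oplus W$, and $\Hom(V,W^*\otimes W)$ has dimension $2$.
This forces $W^*\otimes W\cong V\oplus V$, although $W^*\otimes W$ has the composition factor $1$.
Therefore every simple comodule lies in $G\cup\{V\}$.

We claim that $V$ is not a composition factor of $V\otimes V$; Lemma~\ref{lem:eight} then finishes the proof.
Suppose that it is.
Then the other two composition factors are invertible.

If $G=\{1,g\}$, these are $1$ and $g$.
Each occurs once and is both a subcomodule and a quotient, so $V\otimes V\cong1\oplus g\oplus V$.
All tensor products of simple comodules are then semisimple.
This is the Chevalley property, contrary to our assumption.

If $G=\{1\}$, the composition factors are $1,1,V$.
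Choose a basis $e_1,e_2$ of $V$, and let $U=(u_{ij})$ be the matrix of the coaction $e_j\mapsto\sum_ie_i\otimes u_{ij}$.
Let $E$ be the matrix of a nonzero comodule map $\beta:V\otimes V\to1$.
It is invertible, and $U^tEU=E$.
Putting $F=E^{-1}E^t$, we obtain
\[
S(U)=E^{-1}U^tE,\qquad S^2(U)=FUF^{-1},\qquad F^tEF=E.
\]
So $F$ is a comodule isomorphism $V\to V^{**}$.
Moreover, $F\otimes F$ preserves both $\beta$ and the coinvariant vector $v=\sum_{i,j}(E^{-1})_{ij}e_i\otimes e_j$, and $\beta(v)=\Tr F$.
If $\Tr F\neq0$, then $V\otimes V=\kk v\oplus\ker\beta$.
Here $\ker\beta$ has length two, so it has $1$ as a subcomodule or as a quotient.
This is impossible, because $\Hom(1,V\otimes V)$ and $\Hom(V\otimes V,1)$ are one-dimensional.
Hence $\Tr F=0$, $v\in\ker\beta$, and $\ker\beta/\kk v\cong V$.
On this subquotient, $F\otimes F$ induces a comodule map $V\to V^{**}$, which is a multiple of $F$ and has trace $0$.
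On $\kk v$ and on $(V\otimes V)/\ker\beta$ it induces the identity.
Thus $0=(\Tr F)^2=\Tr(F\otimes F)=2$, a contradiction.
\end{proof}

Bosonizations with coinvariants of prime dimension over a Hopf algebra of dimension $8$ were already considered in~\cite[Section~4]{BG13}.
We use the following result from there: if $R$ has odd dimension and the antipode of $R\#A$ has $2$-power order, then $R$ and $R^*$ are semisimple algebras~\cite[Proposition~4.14]{BG13}.

\begin{proposition}\label{prp:coinvariants}
Let $A$ be a finite-dimensional Hopf algebra, and let $R$ be a three-dimensional Hopf algebra in $\YD{A}$ that is semisimple and cosemisimple.
Then $R$ is a direct sum of one-dimensional Yetter--Drinfeld modules.
If $A$ has the Chevalley property, then so does $R\#A$.
\end{proposition}
\begin{proof}
Since $R^*\cong\kk^3$, the coalgebra $R$ is cocommutative.
Let $\Lambda\in R$ and $\varphi\in R^*$ be the integrals with $\varepsilon(\Lambda)=\varphi(1)=1$.
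The spaces of integrals are Yetter--Drinfeld submodules~\cite{Tak99}, and the counits identify them with the trivial object.
So $1$ and $\Lambda$ define morphisms $\kk\to R$ in $\YD{A}$, and $\varepsilon$ and $\varphi$ are morphisms $R\to\kk$.

Write $\Delta_R(r)=r^{(1)}\otimes r^{(2)}$.
Apply the identity $r^{(1)}\varphi(r^{(2)})=\varphi(r)1$ to the product $a^{(2)}b$, and multiply on the left by $S_R(a^{(1)})$.
This gives
\[
S_R(a^{(1)})\,\varphi(a^{(2)}b)=(a_{(-1)}\cdot b^{(1)})\,\varphi(a_{(0)}b^{(2)})\qquad(a,b\in R).
\]
For $a=\Lambda$, the right side is $\varphi(\Lambda)b$.
Taking the trace in $b$ and using cocommutativity, we get
\[
3\varphi(\Lambda)=\varphi\bigl(\Lambda^{(2)}S_R(\Lambda^{(1)})\bigr)=\varepsilon(\Lambda)\varphi(1)=1.
\]
In particular $\varphi(\Lambda)\neq1$, so $(\varepsilon,\varphi):R\to\kk^2$ is bijective on $\kk1+\kk\Lambda$.
Hence $R$ is the direct sum of $\kk1$, $\kk\Lambda$, and the one-dimensional object $\ker\varepsilon\cap\ker\varphi$.

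The coaction on $R$ therefore takes values in $\kk\G(A)\otimes R$.
If $A_0$ is a Hopf subalgebra of $A$, then $R\#A_0$ is a Hopf subalgebra of $R\#A$.
It is semisimple, being the smash product of a semisimple algebra with a semisimple Hopf algebra, and so it is cosemisimple.
If $(A_n)$ is the coradical filtration of $A$, then $(R\#A_n)$ is a coalgebra filtration of $R\#A$.
Thus $R\#A_0$ is the coradical.
\end{proof}

\begin{theorem}\label{thm:two-groups}
If $3$ divides neither $|\G(H)|$ nor $|\G(H^*)|$, then $H$ or $H^*$ has the Chevalley property.
\end{theorem}
\begin{proof}
Both groups are $2$-groups, so the order of $S$ is a power of $2$ by Radford's formula for $S^4$~\cite{Rad76}.
Suppose that neither $H$ nor $H^*$ has the Chevalley property.
Proposition~\ref{prp:eight}, applied to both, gives a Hopf subalgebra $A\subset H$ and a Hopf algebra surjection $\pi:H\to B$ with $\dim A=\dim B=8$.

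The coinvariants $R=H^{\mathrm{co}\,\pi}$ form a left coideal subalgebra of dimension $3$.
It contains the left coideal subalgebra $K=A^{\mathrm{co}\,\pi}$, whose dimension is $8/\dim\pi(A)$.
By Skryabin's theorem~\cite[Theorem~6.1]{Skr07}, relative Hopf modules over a coideal subalgebra of a finite-dimensional Hopf algebra are free.
So $\dim K$ divides $3$, and therefore $\dim K=1$.
Thus $\pi$ restricts to an isomorphism $A\to B$, and $H\cong R\#A$.
Dually, $H^*\cong R'\#A^*$ with $\dim R'=3$.

By the result of~\cite{BG13} quoted above, $R$ and $R'$ are semisimple and cosemisimple.
By Subsection~\ref{subsec:small}, $A$ or $A^*$ has the Chevalley property.
Proposition~\ref{prp:coinvariants} transfers it to $H$ or $H^*$, a contradiction.
\end{proof}

\section{Duals of the Hopf algebras with the Chevalley property}\label{sec:dual}

\begin{proposition}\label{prp:dual}
Let $H$ belong to $\RR$ or $\QQ$.
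Then $H^*$ has the Chevalley property if and only if all the parameters $\lambda,\mu_i$ of $H$ vanish.
\end{proposition}
\begin{proof}
If the parameters vanish, the generators $x$ or $x_1,x_2$ generate a nilpotent Hopf ideal with semisimple quotient $H_0$.
This ideal is $\rad H$.

Conversely, suppose that $\rad H$ is a Hopf ideal.
Let $x$ be one of these generators, with $\Delta(x)=x\otimes1+g\otimes x$.
In the cosemisimple Hopf algebra $H/\rad H$, the image of $x$ is a multiple of $1-g$.
It also anticommutes with $g$, so it is zero.
The right sides of the quadratic relations therefore lie in $H_0\cap\rad H$.
This is a nilpotent ideal of a semisimple algebra, so it is zero and the parameters vanish.
\end{proof}

When the parameters vanish, $H$ is the bosonization of a Nichols algebra over $H_0$.
Its dual is then obtained by passing to $H_0^*$ and reversing the entries of each sign datum.
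For the family $\QQ$, this interchanges $c$ and $\psi$.

\begin{proof}[Proof of the Main Theorem]
The families $\RR$ and $\QQ$ are disjoint, since their coradicals have different dimensions.
Theorem~\ref{thm:chevalley} and Lemmas~\ref{lem:R-count} and~\ref{lem:Q-count} give $18+14=32$ classes with the Chevalley property, of which $14+14=28$ are pointed.
This proves~(1).
By Proposition~\ref{prp:dual}, the classes in~(2) are the duals of the $4+7=11$ classes with a nonzero parameter.

If neither $H$ nor $H^*$ has the Chevalley property, then one of them is isomorphic to $\NN$ by Theorems~\ref{thm:two-groups} and~\ref{thm:three}.
Conversely, the coradicals of $\NN$ and $\NN^*$ have dimensions $18$ and $20$.
These numbers are different and do not divide $24$.
So $\NN\not\cong\NN^*$, and neither has the Chevalley property.
This proves~(3).
\end{proof}

\appendix
\section{Complete list in dimension \texorpdfstring{$24$}{24}}\label{sec:appendix}

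The $45$ non-semisimple classes are the $32$ classes in Tables~\ref{tab:R} and~\ref{tab:Q}, the duals of the $11$ among them that have a nonzero parameter, and $\NN$ and $\NN^*$.
In Table~\ref{tab:R}, the sign datum is determined up to equivalence by $L$ and the orders of $g$ and $\chi$.
The last column of each table identifies the dual of the class whose parameters vanish.

\begin{table}[H]
\centering
\caption{The $18$ classes $\RR(L,g,\chi;\lambda)$}
\label{tab:R}
\begin{tabular}{@{}l c c l@{}}
\toprule
$L$ & $(\ord g,\ord\chi)$ & $\lambda$ & Dual for $\lambda=0$\\
\midrule
$\kk C_{12}$ & $(4,2)$ & $0,1$ & $\kk C_{12}$, $(2,4)$\\
$\kk C_{12}$ & $(2,4)$ & $0$ & $\kk C_{12}$, $(4,2)$\\
$\kk C_{12}$ & $(12,2)$ & $0,1$ & $\kk C_{12}$, $(2,12)$\\
$\kk C_{12}$ & $(2,12)$ & $0$ & $\kk C_{12}$, $(12,2)$\\
$\kk C_{12}$ & $(4,6)$ & $0$ & $\kk C_{12}$, $(6,4)$\\
$\kk C_{12}$ & $(6,4)$ & $0$ & $\kk C_{12}$, $(4,6)$\\
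\addlinespace
$\kk[C_2\times C_6]$ & $(2,2)$ & $0$ & self-dual\\
$\kk[C_2\times C_6]$ & $(6,2)$ & $0,1$ & $\kk[C_2\times C_6]$, $(2,6)$\\
$\kk[C_2\times C_6]$ & $(2,6)$ & $0$ & $\kk[C_2\times C_6]$, $(6,2)$\\
\addlinespace
$\kk D_{12}$ & $(2,2)$ & $0$ & $\kk^{D_{12}}$, $(2,2)$\\
$\kk[C_3\rtimes C_4]$ & $(2,4)$ & $0$ & $\kk^{C_3\rtimes C_4}$, $(4,2)$\\
\addlinespace
$\kk^{D_{12}}$ & $(2,2)$ & $0$ & $\kk D_{12}$, $(2,2)$\\
$\kk^{C_3\rtimes C_4}$ & $(4,2)$ & $0,1$ & $\kk[C_3\rtimes C_4]$, $(2,4)$\\
$A_+$ & $(2,2)$ & $0$ & self-dual\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[H]
\centering
\caption{The $14$ classes $\QQ(u_1,u_2;\mu_1,\mu_2,\lambda)$}
\label{tab:Q}
\begin{tabular}{@{}l l l@{}}
\toprule
$(u_1,u_2)$ & $(\mu_1,\mu_2,\lambda)$ & Dual for $(0,0,0)$\\
\midrule
$(1,1)$ & $(0,0,0)$ & self-dual\\
$(1,\psi)$ & $(0,0,0)$ & $(1,c)$\\
$(\psi,\psi)$ & $(0,0,0)$ & $(c,c)$\\
$(\psi,\psi^{-1})$ & $(0,0,0)$ & $(c,c^{-1})$\\
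$(1,c)$ & $(0,0,0),\ (0,1,0),\ (0,0,1),\ (0,1,1)$ & $(1,\psi)$\\
$(c,c)$ & $(0,0,0),\ (1,0,0),\ (1,1,0)$ & $(\psi,\psi)$\\
$(c,c^{-1})$ & $(0,0,0),\ (1,0,0),\ (1,1,0)$ & $(\psi,\psi^{-1})$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
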